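\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\epa}{\mathrm{EPA}}
\newcommand{\gpa}{\mathrm{GPA}}
\newcommand{\td}{\mathrm{TD}}
\newcommand{\Z}{\mathbb{Z}}

\title{On equidistant permutation arrays of quadratic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\em equidistant permutation array} of length $n$ and index $\lambda$ is a set of permutations of $n$ points, any two of which agree in exactly $\lambda$ positions. These arrays are equivalent to generalized Room squares, and they include the doubly resolvable block designs. The problem of finding their maximum size, $R(n,\lambda)$, dates from the 1970s. For fixed $\lambda\geq 1$, the known upper bounds have order $n^2$, whereas the known constructions reach only order $n^{3/2}$.

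We show that the upper bounds have the correct order. In the case of index one, we prove that $R(n,1)\geq n^2/30$ whenever $n=q^2+1$ for a large prime power $q$. This also gives permutation codes of length $n$, distance $n-1$ and quadratic size for infinitely many $n$ which are not prime powers. We then determine $R(n,\lambda)$ to within an absolute constant factor for every $\lambda\geq 4$: if $d=n-\lambda\geq 3$, then $R(n,\lambda)=\Theta(d^2+n/d)$. For the remaining indices $1$, $2$ and $3$, we obtain the bound $R(n,\lambda)\geq d^{31/30}$ for all large $n$.
\end{abstract}

{\bf Keywords:} Equidistant permutation arrays, generalized Room squares, doubly resolvable designs, permutation codes.

{\bf MSC2020:} Primary: 05B15, 05B30; Secondary: 05B25, 94B25

\section{Introduction}

A design with two orthogonal resolutions can be displayed in a square array, and the cells containing any one symbol then trace out a permutation. Most work on such designs fixes the block size and asks which side lengths occur. Here we fix the side, leave the block sizes free, and ask how many symbols the array can hold when every pair must occur equally often. Undefined terms from design theory may be found in~\cite{Handbook}.

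\subsection{Definition and examples} \label{DefnSection}

\begin{definition}
Let $n>\lambda\geq 0$ be integers. An {\em equidistant permutation array}, denoted $\epa(n,\lambda;v)$, is a set of $v$ permutations of an $n$-set, any two of which agree in exactly $\lambda$ positions. We call $n$ its {\em length}, $\lambda$ its {\em index}, $v$ its {\em size} and $d=n-\lambda$ its {\em distance}. The largest $v$ for which an $\epa(n,\lambda;v)$ exists is denoted $R(n,\lambda)$.
\end{definition}

Latin squares show that $R(n,0)=n$, so we assume that $\lambda\geq 1$. Adjoining a point fixed by every permutation gives
\begin{equation} \label{FixedPoint}
R(n+1,\lambda+1)\geq R(n,\lambda).
\end{equation}

\begin{example} \label{Cycles}
Let $n\geq d\geq 3$. If $d=2k$, take $\lfloor n/k\rfloor$ disjoint cycles of length $k$. If $d=2k+1$, take $\lfloor (n-1)/k\rfloor$ cycles of length $k+1$ which share one point and are otherwise disjoint. Regarded as permutations of $n$ points, any two of the cycles differ in exactly $d$ positions. Hence $R(n,n-d)\geq\lfloor 2n/d\rfloor\geq n/d$.
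\end{example}

The problem of determining $R(n,\lambda)$ was posed by Bolton~\cite{Bolton} in 1972. The basic upper bound is due to Deza~\cite{Deza73,Deza76}, and was refined by Mullin and Nemeth~\cite{MullinNemeth}. The following form suits our purposes; for completeness, we derive it from~\cite{Deza73} in Section~\ref{Spectrum}.

\begin{theorem}[see \cite{Deza73,Deza76,MullinNemeth}] \label{Upper}
If $d=n-\lambda$, then $R(n,\lambda)\leq\max\{d^2+d+2,\ 3n/d\}$.
\end{theorem}

Example~\ref{Cycles} accounts for the second term, so the question is whether the first is needed. Constructions from mutually orthogonal Latin squares (MOLS), such as that of Heinrich, van Rees and Wallis~\cite{HRW}, reach quadratic size only when the index grows linearly with the distance.

Among bounded indices, $\lambda=1$ has received the most attention. Heinrich and van Rees~\cite{HR} showed that $R(n,1)\geq 2n-4$ for $n\geq 6$, and Vanstone~\cite{Vanstone79} showed that there is no linear upper bound. The largest arrays known to us have length $n=q^2+q+1$, where $q$ is a prime power. The orthogonal resolutions of $\mathrm{AG}(3,q)$ found by Fuji-Hara and Vanstone~\cite{FV} give size $q^3$, and this can be increased to $q^3+q^2$ (see~\cite{Handbook}). Both sizes have order $n^{3/2}$. Improvements to the upper bound, such as that of van Rees and Vanstone~\cite{vRV}, have the form $n^2-O(n)$.

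The gap has recently arisen in finite geometry. Adriaensen, Bamberg and Williford~\cite{ABW} showed that a regular antipodal plane yields an EPA of index one, and pointed out that good bounds for such arrays are still lacking. With a conjecture of Payne in view, they asked whether $R(n,1)\leq n^2/4+2$ for all $n\geq 3$.

We show that the correct exponent is $2$. Theorem~\ref{IndexOne} gives $R(n,1)\geq n^2/30$ for infinitely many $n$. Theorem~\ref{Main} shows that the bound of Theorem~\ref{Upper} is attained, up to an absolute constant factor, for all $\lambda\geq 4$ and all $d\geq 3$.

\subsection{EPAs, generalized Howell designs and codes} \label{Connections}

Given an $\epa(n,\lambda;v)$, write the name of each permutation $\sigma$ in the cells $(x,\sigma(x))$ of an $n\times n$ grid. Each name then occurs once per row and once per column, and each pair of names shares exactly $\lambda$ cells. Such an array is a {\em generalized Room square}~\cite{DMV}. If its non-empty cells all have the same size, it is a generalized Howell design in the sense of Abel, Bailey, Burgess, Danziger and Mendelsohn~\cite{ABBDM}.

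Our constructions resemble those of~\cite{ABBDM}, where the block size is three. There, an array is divided into subsquares, selected subsquares are enlarged to take in extra rows and columns, and the resulting holes are filled. Ingredients of different kinds are then mixed so as to cover a whole range of parameters. To reach quadratic size we need blocks whose size is proportional to $n$, and the usual ingredients are not available. We use projections of a finite plane, and choose the centres of projection at random.

An EPA is also a permutation code. Let $M(n,d)$ be the largest number of permutations of $n$ points with pairwise Hamming distance at least $d$. Then
\[
R(n,1)\leq M(n,n-1)\leq n(n-1),
\]
and the second inequality is an equality when $n$ is a prime power. For other lengths, lower bounds come from MOLS~\cite{CKL}, from pairwise balanced designs~\cite{BeregDukes}, and from the partition and extension method of Bereg, Morales and Sudborough~\cite{BMS}. Applied to the cosets of $\mathbb{F}_q$ in $\mathbb{F}_{q^2}$, the last of these gives $M(q^2+1,q^2)\geq q^3+q^2$; see~\cite[Section 4]{BeregDukes}. This is the earlier construction closest to ours. Corollary~\ref{Codes} raises its bound to order $q^4$.

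\section{Terminology}

\subsection{Permutations and groups}

We identify a permutation with a set of cells of a square grid, one in each row and one in each column. The rows and columns may be labelled by different sets. The agreements between two permutations are their common cells.

\begin{definition}
A {\em grouped permutation array}, $\gpa(n,u)$, is a set of permutations on an $n\times n$ grid, partitioned into {\em groups}, such that:
\begin{enumerate}
\item two permutations from different groups have exactly one common cell;
\item two permutations from the same group have exactly $u$ common cells.
\end{enumerate}
\end{definition}

A $\gpa(n,1)$ is thus an EPA of index one, while the groups of a $\gpa(n,0)$ are {\em pairwise holes} in the language of~\cite{ABBDM}. If $p$ is a prime power, the maps $x\mapsto ax+b$ on $\mathbb{F}_p$ with $a\neq 0$, grouped according to $a$, form a $\gpa(p,0)$ with $p-1$ groups of size $p$.

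\subsection{Transversal designs and subdesigns} \label{TDSection}

A {\em transversal design} $\td(k,n)$ consists of $k$ disjoint {\em groups} of $n$ points, together with {\em blocks} which meet each group once, such that any two points from different groups lie in exactly one block. It is equivalent to a set of $k-2$ MOLS of order $n$. A {\em subdesign} of order $m$ is a $\td(k,m)$ formed from $m$ points of each group and some of the blocks.

Label the rows and columns of a grid by the first two groups of a $\td(g+2,n)$. A point $z$ of any other group defines a permutation $\sigma_z$, consisting of the cells $(x,y)$ for which $x$, $y$ and $z$ lie in a block. These permutations form a $\gpa(n,0)$ with $g$ groups of size $n$.

\section{Construction methods} \label{ConstrSection}

\subsection{The projection method} \label{ProjSection}

Let $q$ be a prime power, let $K=\mathbb{F}_q$ and $F=\mathbb{F}_{q^2}$, and fix $\omega\in F\setminus K$. We view $F$ as the affine plane over $K$, and complete it to a projective plane $\Pi$ of order $q$ by adding a line $\ell_\infty$. For non-zero $z\in F$, let $[z]$ be the point of $\ell_\infty$ on the lines parallel to $Kz$. The line joining distinct points $X$ and $Y$ is written $X\vee Y$.

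For $a,b\in F$, put $a^*=\omega a+1$ and define $f_{a,b}:K\times K\to F$ by
\[
f_{a,b}(s,t)=sa+ta^*+b=a(s+\omega t)+t+b .
\]
Apart from the term $t$, the graphs of these maps are the non-vertical lines of $\mathrm{AG}(2,q^2)$ in their usual representation over $K$ (see~\cite{BruckBose}). That term is included for the sake of part (ii) of the next lemma. Let
\[
D=\{a\in F:\omega a\notin K\}.
\]
Then $|D|=q^2-q$, and both $a$ and $a^*$ are non-zero for $a\in D$.

\begin{lemma} \label{Maps}
\begin{enumerate}
\item[(i)] Let $(a,b)\neq(c,b')$. Then $f_{a,b}(s,t)=f_{c,b'}(s,t)$ for exactly one pair $(s,t)$ if $a\neq c$, and for none if $a=c$.
\item[(ii)] The map $a\mapsto([a],[a^*])$ is injective on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation in (i) reads $(a-c)(s+\omega t)=b'-b$, and $s+\omega t$ takes each value in $F$ once. For (ii), suppose that $c=\kappa a$ and $c^*=\nu a^*$ with $\kappa,\nu\in K$. Then $\kappa\,\omega a+1=\nu\,\omega a+\nu$. Since $\omega a$ and $1$ are linearly independent over $K$, we have $\kappa=\nu=1$.
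\end{proof}

Let $U$ be a subset of $K$ of size $u$. A {\em system of centres} for $U$ is a choice of points $P_s$ and $Q_s$ of $\Pi$, for each $s\in K$, such that:
\begin{enumerate}
\item $P_s$ and $Q_s$ are affine points if $s\in U$, and lie on $\ell_\infty$ if $s\notin U$;
\item $P_s\neq Q_t$ for all $s,t\in K$.
\end{enumerate}
The points $P_s$ need not be distinct from one another, nor need the points $Q_t$.

Fix a system of centres and a set $S\subseteq D$. For $i\in U$, let $E_i$ be the set of affine points, not on $P_i\vee Q_i$, which lie on both $P_i\vee[c^*]$ and $Q_i\vee[c]$ for some $c\in S$. If these two lines coincide, then they equal $P_i\vee Q_i$. Each $c$ therefore contributes at most one point, and
\begin{equation} \label{ESize}
|E_i|\leq|S|.
\end{equation}
For $(a,b)\in S\times F$ and $s,t\in K$, the sets
\[
L_s=\{f_{a,b}(s,y):y\in K\}\cup\{[a^*]\},\qquad
L'_t=\{f_{a,b}(x,t):x\in K\}\cup\{[a]\}
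\]
are lines of $\Pi$. We suppress their dependence on $(a,b)$.

\begin{definition}
A pair $(a,b)\in S\times F$ is {\em admissible} if:
\begin{enumerate}
\item[(A1)] $P_s\notin L_s$ and $Q_t\notin L'_t$ for all $s,t\in K$;
\item[(A2)] $f_{a,b}(s,t)\notin P_s\vee Q_t$ for all $s,t\in K$;
\item[(A3)] $f_{a,b}(i,i)\notin E_i$ for all $i\in U$.
\end{enumerate}
\end{definition}

\begin{theorem}[Projection Construction] \label{Projection}
There exists a $\gpa(q^2+u,u)$ whose permutations are in bijection with the admissible pairs $(a,b)$ and are grouped according to $a$.
\end{theorem}

\begin{proof}
The rows of the grid are the pairs $(s,\ell)$, where $s\in K$ and $\ell\neq\ell_\infty$ is a line through $P_s$. The columns are the pairs $(t,\ell)$, where $t\in K$ and $\ell\neq\ell_\infty$ is a line through $Q_t$. There are $u(q+1)+(q-u)q=q^2+u$ of each.

For an admissible pair $(a,b)$, let $\sigma_{a,b}$ consist of the $q^2$ {\em ordinary} cells
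\[
\bigl((s,P_s\vee z),\ (t,Q_t\vee z)\bigr),\qquad s,t\in K,\quad z=f_{a,b}(s,t),
\]
together with the $u$ {\em extra} cells
\[
\bigl((i,P_i\vee[a^*]),\ (i,Q_i\vee[a])\bigr),\qquad i\in U.
\]
By (A1), all of these lines are defined. Each contains an affine point, so none is $\ell_\infty$.

We first check that $\sigma_{a,b}$ is a permutation. Fix $s\in K$. Since $P_s\notin L_s$, joining to $P_s$ is a bijection from the points of $L_s$ to the lines through $P_s$. Thus the ordinary cells use each row $(s,\ell)$ with $\ell\neq P_s\vee[a^*]$ exactly once, and use no other row with first coordinate $s$. If $s\notin U$, the omitted line is $\ell_\infty$, which does not label a row. If $s\in U$, the omitted row contains an extra cell. The same argument, with $Q_t$, $L'_t$ and $[a]$, applies to the columns.

Now let $(a,b)$ and $(c,b')$ be distinct admissible pairs. There are three ways in which $\sigma_{a,b}$ and $\sigma_{c,b'}$ might share a cell.

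Suppose the cell is ordinary for both. By (A2), the lines $P_s\vee z$ and $Q_t\vee z$ of an ordinary cell are distinct, so the cell determines $s$, $t$ and $z$. Shared cells of this kind therefore correspond to the solutions of $f_{a,b}(s,t)=f_{c,b'}(s,t)$. By Lemma~\ref{Maps}(i), there is one if $a\neq c$ and there are none if $a=c$.

Suppose the cell is extra for both. An extra cell of $\sigma_{a,b}$ determines $[a]$ and $[a^*]$, and does not depend on $b$. By Lemma~\ref{Maps}(ii), there are no shared cells of this kind if $a\neq c$, and there are $u$ if $a=c$.

Finally, suppose the cell is ordinary for one permutation, say $\sigma_{a,b}$, and extra for the other. Then $s=t=i$ for some $i\in U$, and $z=f_{a,b}(i,i)$ lies on both $P_i\vee[c^*]$ and $Q_i\vee[c]$. By (A2), $z\notin P_i\vee Q_i$. Hence $z\in E_i$, contrary to (A3).

The two permutations thus share exactly one cell if $a\neq c$, and exactly $u$ cells if $a=c$. In particular, they are distinct.
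\end{proof}

\subsection{Arrays with pairwise holes}

When $u>1$, two permutations in the same group of a $\gpa(n,u)$ agree too often. In a $\gpa(p,0)$ they agree too seldom. These defects can be made to cancel.

\begin{lemma} \label{Cancel}
Suppose there exists a $\gpa(n,\lambda)$ of size $v$ having at most $g$ groups, each of size at most $h$. Let $p_1,\ldots,p_{\lambda-1}$ be prime powers with $p_j>g$ and $p_j\geq h$. Then there exists an $\epa(n+p_1+\cdots+p_{\lambda-1},\lambda;v)$.
\end{lemma}

\begin{proof}
For each $j$, take a $\gpa(p_j,0)$ with $p_j-1$ groups of size $p_j$. Choose an injection $\phi_j$ from the given array into it which sends each group into a group, and different groups into different groups. Place the $\lambda$ grids along the diagonal of a larger grid, and replace each permutation $\sigma$ by $\sigma\cup\phi_1(\sigma)\cup\cdots\cup\phi_{\lambda-1}(\sigma)$. Two permutations from different groups now share one cell in each of the $\lambda$ grids. Two from the same group share $\lambda$ cells in the first grid and none elsewhere.
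\end{proof}

\subsection{Filling subdesigns}

The next lemma is modelled on the Basic Frame Construction as presented in~\cite{ABBDM}, in which the ingredients placed in the holes all share the same new rows and columns. Here the holes lie side by side, rather than along the diagonal.

\begin{lemma} \label{Fill}
Suppose that:
\begin{enumerate}
\item there exists a $\td(g+2,n)$ with $r$ subdesigns of order $m$, which have the same points in the first group and are otherwise pairwise disjoint;
\item there exists an EPA of length $m+1$ and index one, some column of which has $g$ cells each lying in at least $h$ permutations, where $h\leq m$.
\end{enumerate}
Then there exists an $\epa(n+1,1;ghr)$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the first two groups, and define the permutations $\sigma_z$ as in Section~\ref{TDSection}. Let the groups of the $j$th subdesign be $X_0,Y_j,Z_{1j},\ldots,Z_{gj}$. If $z\in Z_{ij}$, then $\sigma_z$ maps $X_0$ onto $Y_j$. Its restriction $\sigma'_z$ to $X\setminus X_0$ is therefore a bijection onto $Y\setminus Y_j$.

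Consider distinct points $z\in Z_{ij}$ and $z'\in Z_{i'j'}$. If $i=i'$, then $\sigma_z$ and $\sigma_{z'}$ are disjoint. Otherwise they share one cell. When $j=j'$, the block through $z$ and $z'$ belongs to the $j$th subdesign, so this cell lies in $X_0\times Y_j$. When $j\neq j'$, its row is not in $X_0$, since $Y_j\cap Y_{j'}=\emptyset$. Thus $\sigma'_z$ and $\sigma'_{z'}$ share one cell if $i\neq i'$ and $j\neq j'$, and none otherwise.

Add a row and a column, both labelled $\infty$. For each $j$, place a copy of the given EPA on $(X_0\cup\{\infty\})\times(Y_j\cup\{\infty\})$, with its distinguished column in column $\infty$. Label the rows in the same way in every copy, so that the $g$ distinguished cells $C_1,\ldots,C_g$ do not depend on $j$. For each $i$ and $j$, choose $h$ points $z\in Z_{ij}$, and assign to them distinct permutations $\tau_z$ of the $j$th copy which contain $C_i$. Each set $\sigma'_z\cup\tau_z$ is a permutation on the enlarged grid.

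If $j=j'$, then $\tau_z$ and $\tau_{z'}$ are distinct members of one copy, so they share one cell. If $j\neq j'$, they can meet only in column $\infty$, and do so precisely when $i=i'$. In every case, $\sigma'_z\cup\tau_z$ and $\sigma'_{z'}\cup\tau_{z'}$ share exactly one cell.
\end{proof}

Suitable subdesigns are already present in Wilson's construction for MOLS.

\begin{lemma}[Wilson~\cite{Wilson}] \label{WilsonLemma}
Let $1\leq w\leq t$, and suppose there exist a $\td(k+1,t)$, a $\td(k,m)$, a $\td(k,m+1)$ and a $\td(k,w)$. Then there exists a $\td(k,mt+w)$. Moreover, it has $t-w$ subdesigns of order $m$ which have the same points in the first group and are otherwise pairwise disjoint.
\end{lemma}

\begin{proof}
We recall the construction in order to locate the subdesigns. Let $G_1,\ldots,G_{k+1}$ be the groups of the $\td(k+1,t)$, and let $W$ be a $w$-subset of $G_{k+1}$. The new groups are $(G_i\times\Z_m)\cup(W\times\{i\})$ for $1\leq i\leq k$. Consider a block $B$, meeting $G_{k+1}$ in $y$. If $y\notin W$, place a $\td(k,m)$ on $(B\setminus\{y\})\times\Z_m$. If $y\in W$, place a $\td(k,m+1)$ on these points together with $\{y\}\times\{1,\ldots,k\}$, so that the latter set is a block, and delete that block. Finally, place a $\td(k,w)$ on $W\times\{1,\ldots,k\}$.

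Fix $x\in G_1$. Exactly $t-w$ of the blocks through $x$ miss $W$, and any two of them meet only in $x$. The designs placed on these blocks are the required subdesigns.
\end{proof}

\section{EPAs of index one}

\subsection{Arrays of length $q^2+1$}

Our aim here is the following result.

\begin{theorem} \label{IndexOne}
As $q\to\infty$ through prime powers,
\[
R(q^2+1,1)\geq\left(\frac{1}{4e^2}-o(1)\right)q^4 .
\]
In particular, $R(n,1)\geq n^2/30$ whenever $n=q^2+1$ and $q$ is a sufficiently large prime power.
\end{theorem}

By Theorem~\ref{Projection}, it is enough to find centres for which many pairs are admissible. The main obstacle is (A2). For $t\in U$, the line $L'_t$ meets every line through $Q_t$. If the centres $P_s$ with $s\notin U$ were all equal, then almost every pair would fail (A2) for some $s$. We therefore let these centres vary. The next lemma treats general $u$, since we will need $u=4$ in Section~\ref{Spectrum}.

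\begin{lemma} \label{Count}
Fix $u\geq 1$. As $q\to\infty$ through prime powers, there exists a $\gpa(q^2+u,u)$ of size at least
\[
\left(\frac{1}{4ue^{2u}}-o(1)\right)q^4
\]
having at most $q^2/2$ groups, each of size at most $q^2$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\sqrt q\rfloor$. We take $q$ to be large, so that in particular $k>u$. Choose disjoint sets $A,B\subseteq\ell_\infty$, each of size $k$. At most $kq$ elements $a\in D$ satisfy $[a^*]\in A$, and at most $kq$ satisfy $[a]\in B$. Since $q^2-(2k+1)q\geq q^2/2$, there is a set $S\subseteq D$ of size $\lfloor q^2/(2u)\rfloor$ such that
\begin{equation} \label{Avoid}
[a^*]\notin A\quad\mbox{and}\quad[a]\notin B\qquad\mbox{for all }a\in S.
\end{equation}

Fix a $u$-subset $U$ of $K$, and choose $2u$ distinct affine points $P_i,Q_i$ for $i\in U$. These choices determine the sets $E_i$. Call $(a,b)\in S\times F$ a {\em candidate} if it satisfies (A3), and satisfies (A1) and (A2) for all $s,t\in U$.

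For fixed $a$, $s$ and $t$, the map $b\mapsto f_{a,b}(s,t)$ is a translation of $F$. Hence, for fixed $a$, each of the $2u$ conditions from (A1) and each of the $u^2$ conditions from (A2) excludes $q$ values of $b$. By~\eqref{ESize}, condition (A3) excludes at most $u|S|\leq q^2/2$ values. The number of candidates is therefore at least
\begin{equation} \label{Candidates}
|S|\left(\frac{q^2}{2}-(u^2+2u)q\right)=\left(\frac{1}{4u}-o(1)\right)q^4 .
\end{equation}

Now choose $P_s\in A$ and $Q_s\in B$ for each $s\notin U$, with all choices uniform and independent. As $A\cap B=\emptyset$, the result is always a system of centres.

Fix a candidate $(a,b)$. The lines $L_s$ and $L'_t$ meet $\ell_\infty$ only in $[a^*]$ and $[a]$ respectively, so~\eqref{Avoid} gives the remaining cases of (A1). If $s,t\notin U$, then $P_s\vee Q_t=\ell_\infty$ and (A2) holds. So $(a,b)$ is admissible provided that both of the following events occur:
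\begin{itemize}
\item[$\mathcal{E}$:] (A2) holds for all $s\notin U$ and $t\in U$;
\item[$\mathcal{E}'$:] (A2) holds for all $s\in U$ and $t\notin U$.
\end{itemize}
The first depends only on the random points $P_s$, and the second only on the random points $Q_t$, so they are independent.

For $t\in U$ and $s\notin U$, let $\pi_t(s)$ be the point where $Q_t\vee f_{a,b}(s,t)$ meets $\ell_\infty$. Then (A2) fails at $(s,t)$ exactly when $P_s=\pi_t(s)$. Since $Q_t$ lies on neither $L'_t$ nor $\ell_\infty$, the map $\pi_t$ is injective. Let $c_s$ be the number of $t\in U$ for which $\pi_t(s)\in A$. Then $0\leq c_s\leq u$, and injectivity gives $\sum_{s\notin U}c_s\leq uk$. Using the inequality $1-\theta x\geq(1-x)^\theta$, valid for $0\leq\theta\leq1$ and $0\leq x<1$, we obtain
\[
\Pr(\mathcal{E})\geq\prod_{s\notin U}\left(1-\frac{c_s}{k}\right)
\geq\prod_{s\notin U}\left(1-\frac{u}{k}\right)^{c_s/u}
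\geq\left(1-\frac{u}{k}\right)^{k}.
\]
Projecting $L_s$ from $P_s$, for $s\in U$, gives the same bound for $\mathcal{E}'$.

Each candidate is thus admissible with probability at least $(1-u/k)^{2k}=e^{-2u}-o(1)$. By linearity of expectation, some system of centres makes at least this proportion of the candidates admissible. The stated size now follows from~\eqref{Candidates} and Theorem~\ref{Projection}. There are at most $|S|\leq q^2/2$ groups, each of size at most $|F|=q^2$.
\end{proof}

Since $4e^2<30$, the case $u=1$ of Lemma~\ref{Count} proves Theorem~\ref{IndexOne}. The inequalities of Section~\ref{Connections} then give the following consequence for codes.

\begin{corollary} \label{Codes}
If $n=q^2+1$ and $q$ is a sufficiently large prime power, then $n^2/30\leq M(n,n-1)\leq n(n-1)$.
\end{corollary}

For odd $q$ these lengths are congruent to $2$ modulo $4$, and so are not prime powers.

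\subsection{Arrays of arbitrary length}

The arrays of Theorem~\ref{IndexOne} can serve as ingredients in Lemma~\ref{Fill}. The resulting bound is much weaker, but it places no arithmetic condition on the length.

\begin{theorem} \label{AllLengths}
If $\lambda\geq 1$ and $d=n-\lambda$ is sufficiently large, then $R(n,\lambda)\geq d^{31/30}$.
\end{theorem}

\begin{proof}
By~\eqref{FixedPoint}, we may assume that $\lambda=1$. Let $m$ be a power of $4$ with $\sqrt d/12<m\leq\sqrt d/3$, and write $d=mt+w$ with $m\leq w<2m$. Then $t>9m-2\geq 2w$, so $t-w\geq t/2$. Also $mt\geq d/2$.

Beth~\cite{Beth} proved that there are at least $x^{1/14.8}$ MOLS of order $x$ for all sufficiently large $x$. So if $g=\lfloor m^{1/14.8}\rfloor-1$, then a $\td(g+3,x)$ exists for every $x\geq m$. Lemma~\ref{WilsonLemma} now gives a $\td(g+2,d)$ satisfying the first hypothesis of Lemma~\ref{Fill}, with $r=t-w$.

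By Theorem~\ref{IndexOne}, there is an $\epa(m+1,1;v)$ with $v\geq m^2/30$. The permutations through a given cell occupy distinct cells in any other row, and avoid the column of the given cell there, so there are at most $m$ of them. Put $h=\lceil m/100\rceil$ and fix a column. If fewer than $g$ of its cells lay in $h$ or more permutations, we would have
\[
v\leq gm+\frac{(m+1)m}{100}<\frac{m^2}{30}.
\]
The second hypothesis of Lemma~\ref{Fill} therefore holds as well, and
\[
R(d+1,1)\geq gh(t-w)\geq\frac{gmt}{200}\geq\frac{gd}{400}.
\]
Since $g$ is at least a positive constant times $d^{1/29.6}$, this exceeds $d^{31/30}$ for large $d$.
\end{proof}

\section{EPAs across the spectrum} \label{Spectrum}

We now allow the length and index to vary independently. The arrays of Theorem~\ref{IndexOne} have distance $q^2$, but Lemma~\ref{Cancel} lets us add a prime power to the distance each time the index increases by one. Three such steps reach every large distance, by the following form of Vinogradov's theorem.

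\begin{theorem}[Matom\"aki, Maynard and Shao~\cite{MMS}] \label{ThreePrimes}
Let $\theta>11/20$. Every sufficiently large odd integer $N$ is a sum of three primes $p_1,p_2,p_3$ with $|p_j-N/3|\leq N^{\theta}$ for each $j$.
\end{theorem}

\begin{lemma} \label{IndexFour}
There is an absolute constant $d_0$ such that $R(n,\lambda)\geq 10^{-8}d^2$ whenever $\lambda\geq 4$ and $d=n-\lambda\geq d_0$.
\end{lemma}

\begin{proof}
By~\eqref{FixedPoint}, we may assume that $\lambda=4$. Choose $q$ with $d/45<q^2\leq d/5$, taking $q$ to be a power of $2$ if $d$ is odd and a power of $3$ if $d$ is even. Then $d-q^2$ is odd and at least $4d/5$. For large $d$, Theorem~\ref{ThreePrimes} with $\theta=2/3$ gives primes $p_1,p_2,p_3$ such that
\[
d=q^2+p_1+p_2+p_3\qquad\mbox{and}\qquad p_j\geq\left(\frac{4}{15}-o(1)\right)d>q^2 .
\]
Apply Lemma~\ref{Cancel} with these primes to the $\gpa(q^2+4,4)$ of Lemma~\ref{Count}. We obtain an EPA of length $d+4$ and index $4$, whose size is at least
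\[
\left(\frac{1}{16e^8}-o(1)\right)\frac{d^2}{45^2}.
\]
As $16\cdot45^2\cdot e^8<9.7\cdot10^7$, the result follows.
\end{proof}

For the matching upper bound we use a theorem of Deza~\cite{Deza73}: if $v>d^2+d+2$ binary words have all pairwise distances equal to $2d$, then in each coordinate at least $v-1$ of the words have the same entry.

\begin{proof}[Proof of Theorem~\ref{Upper}]
Consider an $\epa(n,\lambda;v)$ with $v>d^2+d+2$. Its permutation matrices are binary words at pairwise distance $2d$. Hence each cell lies either in at most one permutation or in at least $v-1$; call cells of the second kind {\em heavy}. No two heavy cells share a row or column. Let their number be $n-j$.

Suppose that $\sigma$ misses $x_\sigma$ heavy cells. Common cells are heavy, and no heavy cell is missed twice, so $d=j+x_\sigma+x_\tau$ for all $\sigma\neq\tau$. Since $v\geq3$, the numbers $x_\sigma$ have a common value $x$. Thus $d=j+2x$ and $vx\leq n$.

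Each permutation has $j$ cells in the rows without a heavy cell. Whenever one of these lies in the column of a heavy cell, that heavy cell is missed. So at least $j-x$ of them lie in the $j\times j$ subgrid formed by the rows and columns without heavy cells. Each cell of this subgrid is used at most once, giving $v(j-x)\leq j^2\leq d^2<v$. It follows that $j\leq x$. Hence $d\leq 3x$, and $v\leq n/x\leq 3n/d$.
\end{proof}

Combining these bounds gives the order of magnitude of $R(n,\lambda)$.

\begin{theorem} \label{Main}
There is an absolute constant $c>0$ such that, for all $\lambda\geq 4$ and all $n$ with $d=n-\lambda\geq 3$,
\[
c\left(d^2+\frac nd\right)\leq R(n,\lambda)\leq 3\left(d^2+\frac nd\right).
\]
In particular, $R(n,\lambda)=\Theta(n^2)$ for each fixed $\lambda\geq4$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{Upper}. By Example~\ref{Cycles}, we always have $R(n,\lambda)\geq n/d$. If $d\geq d_0$, then Lemma~\ref{IndexFour} also gives $R(n,\lambda)\geq10^{-8}d^2$, and we average the two bounds. If $d<d_0$, then $d^2+n/d\leq(d_0^2+1)\,n/d$, since $n\geq d$.
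\end{proof}

The condition $d\geq3$ is necessary. No two permutations have distance $1$, and a parity argument shows that no three have pairwise distance $2$.

\section{Conclusion}

For every fixed $\lambda\geq1$, Theorems~\ref{Upper} and~\ref{IndexOne}, together with~\eqref{FixedPoint}, give
\[
\frac{1}{4e^2}\leq\limsup_{n\to\infty}\frac{R(n,\lambda)}{n^2}\leq 1 .
\]
The exponent in Deza's bound therefore cannot be lowered for any positive index. For $\lambda\geq4$, Theorem~\ref{Main} determines the order of magnitude at every length, uniformly in the index.

Two questions remain open. The first is whether $R(n,\lambda)$ is quadratic for {\em all} large $n$ when $\lambda\in\{1,2,3\}$. Lemmas~\ref{Cancel} and~\ref{Count} give quadratic size whenever $n-\lambda$ is a sum of at most $\lambda$ prime powers of comparable size, the smallest of which is a square. For arbitrary lengths, we have proved only Theorem~\ref{AllLengths}. A natural next case is $\lambda=1$ with $n-1$ prime, where there is no subfield over which to project.

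The second concerns the constant. Theorem~\ref{IndexOne} shows that the bound $n^2/4+2$ asked about in~\cite{ABW} would be within a factor $e^2+o(1)$ of the truth for infinitely many $n$. It does not decide whether that bound holds.

\begin{thebibliography}{99}

\bibitem{ABBDM}
R.~J.~R.~Abel, R.~F.~Bailey, A.~C.~Burgess, P.~Danziger and E.~Mendelsohn. On generalized Howell designs with block size three. {\em Des.\ Codes Cryptogr.} {\bf 81} (2016), 365--391.

\bibitem{ABW}
S.~Adriaensen, J.~Bamberg and J.~Williford. On configurations that are nearly generalised polygons, preprint (2026). arXiv:2611.17855.

\bibitem{BeregDukes}
S.~Bereg and P.~J.~Dukes. A lower bound on permutation codes of distance $n-1$. {\em Des.\ Codes Cryptogr.} {\bf 88} (2020), 63--72.

\bibitem{BMS}
S.~Bereg, L.~Morales and I.~H.~Sudborough. Extending permutation arrays: improving MOLS bounds. {\em Des.\ Codes Cryptogr.} {\bf 83} (2017), 661--683.

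\bibitem{Beth}
T.~Beth. Eine Bemerkung zur Absch\"atzung der Anzahl orthogonaler lateinischer Quadrate mittels Siebverfahren. {\em Abh.\ Math.\ Sem.\ Univ.\ Hamburg} {\bf 53} (1983), 284--288.

\bibitem{Bolton}
D.~W.~Bolton. Problem. In {\em Combinatorics} (ed.\ D.~J.~A.~Welsh and D.~R.~Woodall), Institute of Mathematics and its Applications, Southend-on-Sea, 1972.

\bibitem{BruckBose}
R.~H.~Bruck and R.~C.~Bose. The construction of translation planes from projective spaces. {\em J.\ Algebra} {\bf 1} (1964), 85--102.

\bibitem{Handbook}
C.~J.~Colbourn and J.~H.~Dinitz, editors. {\em The CRC Handbook of Combinatorial Designs}, 2nd ed. CRC Press, Boca Raton, 2007.

\bibitem{CKL}
C.~J.~Colbourn, T.~Kl{\o}ve and A.~C.~H.~Ling. Permutation arrays for powerline communication and mutually orthogonal Latin squares. {\em IEEE Trans.\ Inform.\ Theory} {\bf 50} (2004), 1289--1291.

\bibitem{Deza73}
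M.~Deza. Une propri\'et\'e extr\'emale des plans projectifs finis dans une classe de codes \'equidistants. {\em Discrete Math.} {\bf 6} (1973), 343--352.

\bibitem{Deza76}
M.~Deza. Matrices dont deux lignes quelconques co\"{\i}ncident dans un nombre donn\'e de positions communes. {\em J.\ Combin.\ Theory Ser.\ A} {\bf 20} (1976), 306--318.

\bibitem{DMV}
M.~Deza, R.~C.~Mullin and S.~A.~Vanstone. Room squares and equidistant permutation arrays. {\em Ars Combin.} {\bf 2} (1976), 235--244.

\bibitem{FV}
R.~Fuji-Hara and S.~A.~Vanstone. The existence of orthogonal resolutions of lines in AG$(n,q)$. {\em J.\ Combin.\ Theory Ser.\ A} {\bf 45} (1987), 139--147.

\bibitem{HR}
K.~Heinrich and G.~H.~J.~van~Rees. Some constructions for equidistant permutation arrays of index one. {\em Utilitas Math.} {\bf 13} (1978), 193--200.

\bibitem{HRW}
K.~Heinrich, G.~H.~J.~van~Rees and W.~D.~Wallis. A general construction for equidistant permutation arrays. In {\em Graph Theory and Related Topics} (ed.\ J.~A.~Bondy and U.~S.~R.~Murty), Academic Press, New York, 1979, pp.\ 247--252.

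\bibitem{MMS}
K.~Matom\"aki, J.~Maynard and X.~Shao. Vinogradov's theorem with almost equal summands. {\em Proc.\ London Math.\ Soc.} {\bf 115} (2017), 323--347.

\bibitem{MullinNemeth}
R.~C.~Mullin and E.~Nemeth. An improved bound for equidistant permutation arrays. {\em Utilitas Math.} {\bf 13} (1978), 77--85.

\bibitem{vRV}
G.~H.~J.~van~Rees and S.~A.~Vanstone. Equidistant permutation arrays: a bound. {\em J.\ Austral.\ Math.\ Soc.\ Ser.\ A} {\bf 33} (1982), 262--274.

\bibitem{Vanstone79}
S.~A.~Vanstone. The asymptotic behaviour of equidistant permutation arrays. {\em Canad.\ J.\ Math.} {\bf 31} (1979), 45--48.

\bibitem{Wilson}
R.~M.~Wilson. Concerning the number of mutually orthogonal Latin squares. {\em Discrete Math.} {\bf 9} (1974), 181--198.

\end{thebibliography}
\end{document}
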